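\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\tdet}{\operatorname{det}}
\newcommand{\tperm}{\operatorname{perm}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\title{On rank one determinantal expressions for the permanent and the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ikenmeyer and Landsberg that
$\tperm_m$ and $\tdet_m$ have no rank one regular determinantal expression
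for $m\geq 3$. We show that any form of degree at least three with such an
expression has a reducible partial derivative. The argument treats all $m$
at once, has no case distinctions, and works over every field.
\end{abstract}

\section{Introduction}

Fix a field $\F$ and a nonzero form $P\in\F[y^1,\dots,y^M]$ of degree $m$.
By a {\it determinantal expression} for $P$ we mean an identity
\begin{equation}\label{detexpr}
P=\det A,\qquad A=\Lambda+\sum_{j=1}^M y^jX^j,
\end{equation}
with $\Lambda,X^1,\dots,X^M\in\F^{n\times n}$ for some $n$. We write $\tperm_m$
and $\tdet_m$ for the permanent and the determinant of an $m\times m$ matrix
of variables $(y^{i,j})$.

Valiant \cite{Val} conjectured that expressions for $\tperm_m$ over $\C$
require super-polynomial $n$. One way to test this conjecture is to restrict
the matrices $X^j$. Aravind and Joglekar \cite{AJ} allowed each variable to
occur only once in $A$. They ruled out such expressions for $\tperm_m$,
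$m\geq6$, over $\mathbb R$ and over certain finite fields, and asked what
happens when the $X^j$ are arbitrary matrices of rank one.

Ikenmeyer and Landsberg \cite{IL} settled the question over $\C$, with a
theorem that covers the determinant as well. Their proof reduces to $m=3$ and
then locates the nine variables inside $A$ by a long sequence of
normalizations and nested cases. More recently, Hrube\v s and Joglekar
\cite{HJ} showed that, in characteristic different from two, even
$o(\sqrt m/\log m)$ occurrences of each variable do not suffice for $\tperm_m$.
That bound is asymptotic in $m$ and does not apply to the determinant.

This note contains the following:
\begin{itemize}
\item A proof of the theorem of \cite{IL}, Theorem \ref{rankone} below, that
consists of differentiating a Schur complement and comparing lowest degree
terms.
\item An independent short proof, Proposition \ref{noreg}, that for the
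permanent the regularity hypothesis of that theorem may be dropped.
\end{itemize}
Both proofs are self-contained.

\section{Definitions, results, and overview}

\begin{definition}
The expression \eqref{detexpr} is {\it regular} \cite{LR} if
$\rank\Lambda=n-1$. It is of {\it rank one} if $\rank X^j\leq1$ for all $j$,
and {\it read once} if no $X^j$ has more than one nonzero entry.
\end{definition}

Read once expressions are of rank one. For $\F=\C$ the following is
\cite[Thm.~2.9]{IL}.

\begin{theorem}\label{rankone}
Let $\F$ be any field and let $m\geq3$. Then $\tperm_m$ and $\tdet_m$ have no
rank one regular determinantal expression over $\F$. In particular, they have
no read once regular determinantal expression.
\end{theorem}

Theorem \ref{rankone} is proved in \S\ref{mainsect}. All that is used about
the two polynomials is that their first partial derivatives are irreducible.

\begin{remark}
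The hypothesis $m\geq 3$ is needed, because
\[
y^{1,1}y^{2,2}\pm y^{1,2}y^{2,1}=
\det\begin{pmatrix}0&y^{1,1}&y^{1,2}\\-y^{2,2}&1&0\\ \mp y^{2,1}&0&1\end{pmatrix}.
\]
For $\tdet_m$ regularity is needed too, since $A=(y^{i,j})$ is read once.
\end{remark}

Over $\C$, every determinantal expression for $\tperm_m$ with $m\geq3$ is
regular, by a theorem of von zur Gathen \cite{vzG}. This is how \cite{IL}
obtains the next statement over $\C$. In \S\ref{permsect} we prove it directly.

\begin{proposition}\label{noreg}
If $\operatorname{char}\F\neq2$ and $m\geq3$, then $\tperm_m$ has no rank one
determinantal expression over $\F$, regular or not.
\end{proposition}

\begin{remark}
The ingredients taken from earlier work are these. The normal form for
$\Lambda$ in \S\ref{regsect} is standard, see \cite{vzG,ABV,IL}. The power
series expansion of the Schur complement and formula \eqref{lowest} are due to
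Chatterjee, Kumar and Volk \cite[\S3]{CKV}, who used them to convert regular
expressions into branching programs. For $m=3$, formula \eqref{lowest} is
also the starting observation of the case analysis in \cite{IL}. Formula
\eqref{deriv} is a variant of Jacobi's formula for the derivative of a
determinant; a pointwise version appears, for example, in \cite[\S3.2]{KV}.
The proof of Proposition \ref{noreg} applies to the permanent the
factorization of Rayleigh differences, a form of the Desnanot--Jacobi identity
studied by Al Ahmadieh and Vinzant \cite[\S3]{AV}. To our knowledge
Lemma \ref{keylem}, the key step, is new.
\end{remark}

\section{Proof of Theorem \ref{rankone}}\label{mainsect}

We work in $\F[[y^1,\dots,y^M]]$ and put $\partial_j=\partial/\partial y^j$.
For a power series $f$, or a vector of power series, $f_{(k)}$ denotes the
homogeneous part of degree $k$. The least $k$ with $f_{(k)}\neq0$ is $\ord f$.
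When two nonzero series are multiplied, their orders add and their lowest
parts multiply.

\subsection{Regular determinantal expressions}\label{regsect}

Let \eqref{detexpr} be regular, with $m\geq 3$. Multiply $A$ on both sides by
invertible constant matrices to make $\Lambda=\diag(0,1,\dots,1)$, and then
rescale the first row to restore $\det A=P$. The ranks of the $X^j$ do not
change. Now
\[
A=\begin{pmatrix}\alpha&-a\\-b&I-N\end{pmatrix},
\]
where $\alpha$ and the entries of the row $a$, the column $b$ and the matrix
$N$ are linear forms. Set
\[
R=(I-N)^{-1}=\sum_{k\geq0}N^k,\qquad S=\alpha-aRb,\qquad
p=\begin{pmatrix}1&aR\end{pmatrix},\qquad
q=\begin{pmatrix}1\\Rb\end{pmatrix}.
\]
The series $S$ is the Schur complement of $I-N$, so $P=S\cdot\det(I-N)$.
As $\det(I-N)$ has constant term $1$,
\begin{equation}\label{lowest}
\ord S=m\qquad\text{and}\qquad P=S_{(m)}=-aN^{m-2}b.
\end{equation}
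Multiplying out gives $pA=(S,0,\dots,0)$ and $Aq=(S,0,\dots,0)^T$, so $S=pAq$.
The first entries of $\partial_jp$ and $\partial_jq$ are zero, so
$(\partial_jp)Aq=pA(\partial_jq)=0$. By the product rule,
\begin{equation}\label{deriv}
\partial_jS=p\,X^jq.
\end{equation}

\subsection{Rank one regular determinantal expressions}

The theorem is a consequence of Lemmas \ref{keylem} and \ref{irrlem}. When
$X^j$ has rank one, the right side of \eqref{deriv} is a product of two
series. The point is to choose $j$ so that neither has a constant term.

\begin{lemma}\label{keylem}
Suppose a nonzero form $P$ of degree $m\geq3$ has a rank one regular
determinantal expression. Then some $\partial_jP$ is the product of a nonzero
linear form and a nonzero form of degree $m-2$.
\end{lemma}

\begin{proof}
Normalize as in \S\ref{regsect} and write $X^j=u_jv_j$, with $u_j$ a constant
column and $v_j$ a constant row. Since $m\geq3$, we have $p_{(1)}=(0\ \ a)$
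and $q_{(m-2)}=\binom{0}{N^{m-3}b}$. Hence, by \eqref{lowest},
\[
\sum_j y^j\,(p_{(1)}u_j)(v_jq_{(m-2)})
=p_{(1)}(A-\Lambda)q_{(m-2)}=-aN^{m-2}b=P\neq0.
\]
Choose $j$ whose summand is nonzero. Then
\[
\ord(pu_j)\leq1\qquad\text{and}\qquad\ord(v_jq)\leq m-2.
\]
But $(pu_j)(v_jq)=\partial_jS$ by \eqref{deriv}, and this series has order at
least $m-1$ by \eqref{lowest}. So both inequalities are equalities, and the
parts of degree $m-1$ give
\[
\partial_jP=(p_{(1)}u_j)(v_jq_{(m-2)}).\qedhere
\]
\end{proof}

The second lemma is classical.

\begin{lemma}\label{irrlem}
For $r\geq1$, the polynomials $\tperm_r$ and $\tdet_r$ are irreducible.
\end{lemma}

\begin{proof}
Suppose one of them equals $fg$, with $y^{1,1}$ occurring in $f$. The product
has degree one in the variables of each row, so $f$ and $g$ cannot both
involve variables of the same row. The same holds for columns. Every variable
occurs in $f$ or in $g$, so all of the first row occurs in $f$. Thus $f$
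involves every column, and $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
Each first partial derivative of $\tperm_m$ or $\tdet_m$ is, up to sign, the
permanent or determinant of an $(m-1)\times(m-1)$ matrix of distinct
variables. By Lemma \ref{irrlem} it is irreducible, so for $m\geq3$ it cannot
factor as in Lemma \ref{keylem}.
\end{proof}

\section{Proof of Proposition \ref{noreg}}\label{permsect}

Suppose $\tperm_m$ has a rank one expression. Specialize $(y^{i,j})$ to the
block diagonal matrix with blocks
\[
\begin{pmatrix}s&w&1\\1&t&1\\1&1&x\end{pmatrix}\qquad\text{and}\qquad I_{m-3}.
\]
Writing $d=wx+w+1$, we obtain
\begin{equation}\label{special}
d+s+t+xst=\det(B+s\,u_1v_1+t\,u_2v_2).
\end{equation}
Here the $u_i$ are constant columns, the $v_i$ are constant rows, and $B$ is
affine in $w$ and $x$, with $\det B=d$. The coefficient matrix of $x$ in $B$
has rank at most one, so every minor of $B$ has degree at most one in $x$.
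The same is therefore true of the polynomials
$g_{ij}=v_i\adj(B)u_j\in\F[w,x]$.

By the identity $\det(I+UV)=\det(I+VU)$, the right side of \eqref{special} is
\[
d\cdot\det\begin{pmatrix}1+sg_{11}/d&sg_{12}/d\\ tg_{21}/d&1+tg_{22}/d\end{pmatrix}
=d+sg_{11}+tg_{22}+st\,\frac{g_{11}g_{22}-g_{12}g_{21}}{d}.
\]
Comparing coefficients gives $g_{11}=g_{22}=1$ and
\[
g_{12}\,g_{21}=1-xd=(1-x)-w\,x(x+1).
\]
This polynomial has degree one in $w$, and its coefficients $1-x$ and
$-x(x+1)$ are coprime because $\operatorname{char}\F\neq2$. So it is
irreducible, and one of $g_{12},g_{21}$ is constant. The other then has degree
two in $x$, a contradiction. \qed

\begin{thebibliography}{10}

\bibitem{AV}
A.~Al Ahmadieh and C.~Vinzant, \emph{Determinantal representations and the
image of the principal minor map}, arXiv:2205.05267 (2022).

\bibitem{ABV}
J.~Alper, T.~Bogart, and M.~Velasco, \emph{A lower bound for the determinantal
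complexity of a hypersurface}, Found. Comput. Math. \textbf{17} (2017),
829--836.

\bibitem{AJ}
N.~R. Aravind and P.~S. Joglekar, \emph{On the expressive power of read-once
determinants}, FCT 2015, Lecture Notes in Comput. Sci. 9210, 95--105;
arXiv:1508.06511.

\bibitem{CKV}
A.~Chatterjee, M.~Kumar, and B.~L. Volk, \emph{Determinants vs.\ algebraic
branching programs}, ITCS 2024, LIPIcs 287, Art.~27; arXiv:2308.04599.

\bibitem{HJ}
P.~Hrube\v s and P.~S. Joglekar, \emph{On read-$k$ projections of the
determinant}, STACS 2025, LIPIcs 327, 53:1--53:7.

\bibitem{IL}
C.~Ikenmeyer and J.~M. Landsberg, \emph{On the complexity of the permanent in
various computational models}, arXiv:1610.00159 (2016).

\bibitem{KV}
M.~Kumar and B.~L. Volk, \emph{A quadratic lower bound on determinantal
complexity}, arXiv:2609.34462 (2026).

\bibitem{LR}
J.~M. Landsberg and N.~Ressayre, \emph{Permanent v.\ determinant: an
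exponential lower bound assuming symmetry and a potential path towards
Valiant's conjecture}, arXiv:1508.05788 (2015).

\bibitem{Val}
L.~G. Valiant, \emph{Completeness classes in algebra}, Proc.\ 11th ACM STOC,
1979, 249--261.

\bibitem{vzG}
J.~von zur Gathen, \emph{Permanent and determinant}, Linear Algebra Appl.
\textbf{96} (1987), 87--100.

\end{thebibliography}

\end{document}
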